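\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\esc}{\operatorname{esc}}
\allowdisplaybreaks[1]

\begin{document}
\title{Quenched localisation for the parabolic Anderson model\\ with an exclusion catalyst}
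\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic Anderson model on $\Z^d$, $d\ge3$, whose potential is a symmetric exclusion process in equilibrium. We prove that in dimensions three and four the quenched Lyapunov exponent is strictly smaller than the annealed one, for all values of the parameters. This confirms a conjecture of G\"artner, den Hollander and Maillard in $d=3$ and disproves their prediction for $d=4$. We then show that, in every dimension $d\ge3$, such a gap forces the solution to localise. Almost surely, at all times outside a set of small density, nearly all of its mass sits on a bounded number of lattice points. In particular, in dimensions three and four no amount of diffusion prevents localisation.
\end{abstract}

\section{Introduction}
\subsection{The parabolic Anderson model}

We consider the Cauchy problem
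\begin{equation}\label{pam}
\begin{cases}
\frac{\partial}{\partial t}u(t,x)=\kappa\Delta u(t,x)+\gamma\xi_t(x)u(t,x),&(t,x)\in(0,\infty)\times\Z^d,\\
u(0,x)=\delta_0(x),&x\in\Z^d,
\end{cases}
\end{equation}
known as the parabolic Anderson model (PAM). Here $\kappa>0$ is the diffusion constant, $\gamma\ne0$ is the coupling constant, and $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$.

The potential $\xi$, also called the catalyst, is the symmetric exclusion process. Every bond of $\Z^d$ carries a Poisson clock of rate one, and when it rings, the contents of its two endpoints are exchanged. We refer to the objects that are moved by these exchanges as \emph{labels}. A single label performs a random walk with generator $\Delta$, whose transition kernel we denote by $p_t$. We assume that $\xi$ is stationary, and that $\xi_t$ has the Bernoulli product law $\nu$ with density $\rho\in(0,1)$. The correlations of the potential are then $\rho(1-\rho)p_t(x)$, so they decay only polynomially in time.

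Let $X$ be the random walk with generator $\kappa\Delta$, and let $\E_x$ denote expectation when $X_0=x$. By the Feynman-Kac formula,
\[
u(t,x)=\E_0\Big[\exp\Big\{\gamma\int_0^t\xi_s(X_s)\dd s\Big\}\one_{\{X_t=x\}}\Big].
\]

The central question about the PAM is whether its solution is \emph{intermittent}, that is, whether the mass gathers on a few small islands. For time-independent i.i.d.\ potentials this is understood in great detail. G\"artner and Schnitzler \cite{GS11} identify the peaks that carry the moments and determine how long they stay relevant, and the islands of a typical realisation are described in \cite{GKM07,BKS18}. The theory for catalysts that move was developed in \cite{GH06,GHM07,GHM12}. It is a theory of exponential growth rates, and the survey \cite[Section 1.2]{GHM09} points out that a geometric picture is missing. In this paper we prove such a picture for the exclusion catalyst.

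\subsection{Main results}

We write $\bP$ and $\langle\cdot\rangle$ for probability and expectation with respect to $\xi$, and we add a subscript $\eta$ if $\xi_0=\eta$. Let
\[
U(t):=\sum_{x\in\Z^d}u(t,x)\qquad\text{and}\qquad\mu_t(x):=\frac{u(t,x)}{U(t)}
\]
be the total mass and the normalised solution. The quenched and the annealed Lyapunov exponent are
\[
\lambda_0:=\lim_{t\to\infty}\frac1t\log u(t,0),\qquad\lambda_1:=\lim_{t\to\infty}\frac1t\log\langle U(t)\rangle.
\]
The first limit exists almost surely and in mean and is deterministic \cite[Theorem 1.1]{GHM12}. The second exists by \cite{GHM07}. Those papers use a different jump rate for the catalyst, which amounts to a change of time.

Replacing $(\xi,\gamma)$ by $(1-\xi,-\gamma)$ multiplies $u$ by $\e^{-\gamma t}$ and changes neither $\mu_t$ nor $\lambda_1-\lambda_0$. Hence our results hold for both signs of $\gamma$, and we assume from now on that $\gamma>0$. We also assume throughout that $d\ge3$. This is the range in which the annealed exponent is nontrivial, since $\lambda_1=\gamma$ for $d\le2$ \cite{GHM07}.

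\subsubsection{Quenched and annealed growth}

Jensen's inequality gives $\lambda_0\le\lambda_1$, and both exponents tend to $\rho\gamma$ as $\kappa\to\infty$, see \cite{GHM07,GHM12} and also \cite{EHM15}. G\"artner, den Hollander and Maillard \cite[Section 1.5]{GHM12} conjectured that $\lambda_0<\lambda_1$ for all $\kappa$ if $d=3$, and that the two exponents merge at a finite value of $\kappa$ if $d\ge4$. The first prediction is correct, but the second fails in dimension four.

\begin{theorem}[Quenched gap]\label{gap}
Let either $d\in\{3,4\}$ and $\kappa>0$ be arbitrary, or $d\ge5$ and $\kappa>0$ be sufficiently small, depending on $d,\rho,\gamma$. Then
\[
\lambda_0\le\limsup_{t\to\infty}\frac2t\log\big\langle U(t)^{1/2}\big\rangle<\lambda_1.
\]
\end{theorem}

The role of the dimension can be explained as follows. Under the annealed weight, the path $X$ is surrounded by a cloud of excess particles whose density at distance $r$ is of order $r^{2-d}$. If $X$ stays in a corridor of width $L$, then the cloud makes the catalyst atypical at an exponential rate $L^{2-d}$ per unit of time. Keeping a diffusive path in the corridor costs only $L^{-2}$ per unit of time, and this settles the matter for $d=3$. For $d=4$ the two rates are of the same order, which suggests a transition in $\kappa$. However, in $d=4$ the cloud is not square summable. A path that has to drag it along becomes infinitely heavy, and the cost of confinement drops to $o(L^{-2})$.

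\subsubsection{Mass concentration}

For directed polymers in a potential that is independent in time, a gap between the quenched and the annealed exponent is known to be equivalent to localisation. The first results of this type are in \cite{CH02,CSY03}. Vargas \cite{V07} proved for certain potentials that macroscopic atoms carry all of the mass, and Bates and Chatterjee \cite{BC20} proved this whenever there is a gap. These arguments use that the future of the potential is independent of the present state of the solution. For polymers in time-correlated fields with mixing properties, see \cite{C24}. The exclusion process conserves particles, and the solution may prefer places where the catalyst remains atypical for a long time. We show that it localises nevertheless. Let
\[
m_K(t):=\max\Big\{\sum_{x\in\Gamma}\mu_t(x)\colon\Gamma\subset\Z^d,\ |\Gamma|=K\Big\}
\]
be the proportion of the mass that lies on the $K$ highest peaks.

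\begin{theorem}[Mass concentration]\label{conc}
Let $d\ge3$ and $\lambda_0<\lambda_1$. Then for every $\varepsilon>0$ there exists a deterministic $K\in\N$ such that, almost surely,
\begin{equation}\label{atomic}
\limsup_{t\to\infty}\frac1t\int_0^t\one_{\{m_K(s)<1-\varepsilon\}}\dd s\le\varepsilon.
\end{equation}
\end{theorem}

Combining the two theorems gives our main conclusion.

\begin{corollary}[Localisation]\label{loc}
In dimensions three and four, the solution is concentrated in the sense of \eqref{atomic} for all $\kappa>0$, $\gamma\neq0$ and $\rho\in(0,1)$. In dimensions $d\ge5$ the same is true for small $\kappa$.
\end{corollary}

\begin{remark}
We do not prove that the $K$ points belong to a single island. We also make no statement about large $\kappa$ in $d\ge5$, or about other catalysts.
\end{remark}

\subsubsection{The homogeneous initial condition}

Let $v$ solve the equation in \eqref{pam} with $v(0,\cdot)\equiv1$, which is the initial condition of \cite{GS11}. By reversibility of $\xi$, the variable $v(t,x)$ has the law of $U(t)$. Let $|\cdot|$ denote the maximum norm and $Q_R:=\{x\in\Z^d\colon|x|\le R\}$. Theorem~\ref{gap} shows that the mass of $v$ is carried by exponentially sparse peaks.

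\begin{corollary}[Relevant peaks]\label{peaks}
Under the assumptions of Theorem~\ref{gap} there exists $\delta>0$ such that the sets $\Gamma_t:=\{x\colon v(t,x)>\e^{(\lambda_1-\delta)t}\}$ satisfy, for every large $t$, almost surely,
\[
\lim_{R\to\infty}\frac{|\Gamma_t\cap Q_R|}{|Q_R|}\le\e^{-\delta t}
\qquad\text{and}\qquad
\lim_{R\to\infty}\frac{\sum_{x\in Q_R\setminus\Gamma_t}v(t,x)}{\sum_{x\in Q_R}v(t,x)}\le\e^{-\delta t/2}.
\]
\end{corollary}

\subsection{Overview}

In Section~\ref{sec-dual} we estimate the cloud around a given path, using the theory of strongly Rayleigh measures of Borcea, Br\"and\'en and Liggett \cite{BBL09}. In Section~\ref{sec-semi} we show that a path is cheap to confine in $d=4$. For this we construct correctors in the spirit of Kipnis and Varadhan \cite{KV86}. In Section~\ref{sec-frac} we prove Theorem~\ref{gap}. The general scheme of fractional moments, coarse graining and change of measure comes from \cite{DGLT09,L10,L11}, with operator norms taking the place of independence.

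Sections~\ref{sec-seen} and~\ref{sec-conc} contain the proof of Theorem~\ref{conc} and can be read independently of Sections~\ref{sec-semi} and~\ref{sec-frac}. The guiding idea, that mass which is spread out grows at the annealed rate, goes back to \cite{V07,BC20}. The main new step is to control the catalyst near the places where the solution lives.

Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $d,\rho,\gamma$ unless we say otherwise. We use the bound $p_t(x)\le p_t(0)\le C(1+t)^{-d/2}$ without comment, and we put $G:=\int_0^\infty p_t(0)\dd t$.

\section{Duality and negative dependence}\label{sec-dual}

In this section we study how the catalyst responds to a deterministic exponential tilt.

Let $\Lambda$ be finite. A nonzero measure $m$ on $\{0,1\}^\Lambda$ is called \emph{strongly Rayleigh} if the polynomial $\sum_\eta m(\eta)\prod_yz_y^{\eta(y)}$ does not vanish when all $z_y$ have positive imaginary part. We use the following results from \cite{BBL09}.
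\begin{itemize}
\item[(R1)] Product measures are strongly Rayleigh. The property is preserved by multiplication with $\exp\{\sum_yW(y)\eta(y)\}$ for real $W$, by nonzero limits, and by any symmetric exclusion dynamics on $\Lambda$.
\item[(R2)] A strongly Rayleigh measure satisfies $m(\eta\vee\eta')m(\eta\wedge\eta')\le m(\eta)m(\eta')$. After normalisation it is negatively associated.
\end{itemize}
In particular, the variables $\xi_t(y)$, $y\in\Z^d$, are negatively associated under every $\bP_\eta$.

Let $\cA$ be the set of finite subsets of $\Z^d$ and $\sigma:=\sqrt{\rho(1-\rho)}$. The functions
\[
e_A(\eta):=\prod_{y\in A}\frac{\eta(y)-\rho}{\sigma},\qquad A\in\cA,
\]
form an orthonormal basis of $L^2(\nu)$, and we use it to identify $L^2(\nu)$ with $\ell^2(\cA)$. We call the points of $A$ \emph{dual particles}. In this basis the generator $\cL$ of $\xi$ is the generator of the exclusion process on $\cA$. Furthermore,
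\begin{equation}\label{mult}
\eta(y)e_A=\begin{cases}\rho e_A+\sigma e_{A\cup\{y\}},&y\notin A,\\(1-\rho)e_A+\sigma e_{A\setminus\{y\}},&y\in A.\end{cases}
\end{equation}

By a \emph{field} we mean a function $V\colon[0,t]\times\Z^d\to\R$ which has finite support in space and is piecewise constant in time. We put $\xi(V):=\int_0^t\sum_yV_s(y)\xi_s(y)\dd s$ and, for $s\le t$,
\[
F^V_s(\eta):=\Big\langle\exp\Big\{\int_0^s\sum_yV_{s-r}(y)\xi_r(y)\dd r\Big\}\Big\rangle_\eta,\qquad
g^V_s(y):=\int_0^s\sum_zp_{s-r}(y-z)V_r(z)\dd r.
\]
Let $f_s^V(A):=\int F^V_se_A\dd\nu$. We omit the index $s$ if $s=t$. By reversibility, $F^V(\xi_t)$ is the conditional expectation of $\e^{\xi(V)}$ given $\xi_t$, and $f^V(\emptyset)=\langle\e^{\xi(V)}\rangle$. Moreover,
\begin{equation}\label{evol}
\partial_sF^V_s=\Big(\cL+\sum_yV_s(y)\eta(y)\Big)F_s^V,\qquad F^V_0=1.
\end{equation}
A path $X$ defines the field $V^X_s:=\gamma\delta_{X_s}$, and we write $F^X,f^X,g^X$ for the associated objects. Note that $g^X_s\le\gamma G$ for every path. Finally, $\eta^{y,i}$ denotes the configuration $\eta$ with the value at $y$ set to $i$.

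\begin{lemma}\label{negdep}
Let $V,V'\ge0$ be fields.
\begin{enumerate}
\item $\displaystyle\langle\e^{\xi(V)}\rangle\le\exp\Big\{\int_0^t\sum_yV_s(y)\big(\rho+\tfrac14g^V_s(y)\big)\dd s\Big\}$.
\item $f^V\ge0$, and $f^V(A\cup\{y\})\le\frac1{4\sigma}g^V(y)f^V(A)$ for $y\notin A$.
\item If $g^V_s\le\gamma G$ and $g_s^{V'}\le\beta\le\frac14$ for all $s$, then for all $\eta$ and $y$,
\[
F^{V-V'}(\eta^{y,1})\ge\big(1+cg^V(y)-2\beta\big)F^{V-V'}(\eta^{y,0}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We derive (i), (ii) and \eqref{hole} below for the exclusion process in a finite box $\Lambda$, with the random walk replaced by its version in $\Lambda$. They carry over to $\Z^d$ by letting $\Lambda\uparrow\Z^d$. By (R1), \eqref{evol} and Trotter's formula, the measure $F^W_s\nu$ is strongly Rayleigh for every real field $W$.

(i) Let $\rho_s(y)$ be the mean of $\eta(y)$ under the normalised measure $F_s^V\nu$. Under this measure different sites are negatively correlated, so \eqref{evol} gives
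\[
\partial_s\rho_s(y)=\Delta\rho_s(y)+\sum_zV_s(z)\operatorname{cov}\big(\eta(y),\eta(z)\big)\le\Delta\rho_s(y)+\tfrac14V_s(y).
\]
Hence $\rho_s\le\rho+\frac14g_s^V$. The claim follows because $\partial_s\log f^V_s(\emptyset)=\sum_yV_s(y)\rho_s(y)$.

(ii) By \eqref{mult}, the operator in \eqref{evol} has nonnegative off-diagonal entries in the basis $(e_A)$. Therefore $f^V\ge0$. Next,
\[
\sum_Af^V(A)\prod_{y\in A}w_y=\prod_{y}\Big(1-\frac{\rho w_y}{\sigma}\Big)\sum_\eta F^V(\eta)\nu(\eta)\prod_yz_y^{\eta(y)},\qquad z_y:=\frac{\sigma+(1-\rho)w_y}{\sigma-\rho w_y}.
\]
The map $w_y\mapsto z_y$ preserves the upper half-plane. Thus $f^V$, viewed as a measure on the subsets of $\Lambda$, is strongly Rayleigh too. By (R2),
\[
f^V(A\cup\{y\})\le\frac{f^V(\{y\})}{f^V(\emptyset)}f^V(A)=\frac{\rho_t(y)-\rho}{\sigma}f^V(A).
\]

(iii) Let $W=V-V'$, and let $\underline1$ be the full configuration. A single hole in $\underline1$ performs a random walk $Y$ with generator $\Delta$. Start $Y$ at $y$, and put $\ell:=\int_0^tV_{t-s}(Y_s)\dd s$ and $\ell':=\int_0^tV'_{t-s}(Y_s)\dd s$. Applying (R2) to $\eta^{y,1}$ and $\underline1^{y,0}$ gives
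\begin{equation}\label{hole}
\frac{F^W(\eta^{y,1})}{F^W(\eta^{y,0})}\ge\frac{F^W(\underline1)}{F^W(\underline1^{y,0})}=\frac1{\mathrm E\,\e^{\ell'-\ell}}.
\end{equation}
We have $\mathrm E\ell=g^V(y)$. The Markov property yields $\mathrm E\ell^2\le2\gamma Gg^V(y)$ and $\mathrm E(\ell')^k\le k!\beta^k$. With $\alpha:=\min\{1,1/(2\gamma G)\}$ we obtain
\[
\mathrm E(1-\e^{-\ell})\ge\mathrm E\big(\alpha\ell-\tfrac12\alpha^2\ell^2\big)\ge\tfrac\alpha2g^V(y),\qquad\mathrm E(\e^{\ell'}-1)\le2\beta.
\]
Since $\e^{\ell'-\ell}\le\e^{-\ell}+\e^{\ell'}-1$, the denominator in \eqref{hole} is at most $1-\frac\alpha2g^V(y)+2\beta$. It remains to use $1/(1-a)\ge1+a$ for $a<1$.
\end{proof}

The first consequence is that a weak penalty on the particles is felt more strongly near a path.

\begin{lemma}\label{change}
Let $X$ be a path. Let $V'\ge0$ be a field such that $V'$ and its time reversal both satisfy the assumption of Lemma~\ref{negdep}(iii). Then
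\[
\big\langle\e^{\xi(V^X-V')}\big\rangle\big\langle\e^{\xi(V')}\big\rangle\le f^X(\emptyset)\exp\Big\{\int_0^t\sum_yV'_s(y)\big(C\beta-cg^X_s(y)\big)\dd s\Big\}.
\]
\end{lemma}

\begin{proof}
For $\alpha\in[0,1]$, tilt the law of $\xi$ by $\e^{\xi(V^X-\alpha V')}$. By the Markov property, the tilted law of $\xi_s$ is proportional to $F\widetilde F\nu$. Here $F$ belongs to the field on $[0,s]$, and $\widetilde F$ belongs to the time reversal of the field on $[s,t]$. By Lemma~\ref{negdep}(iii), the conditional odds of $\xi_s(y)=1$, given all other sites, are at least $r\rho/(1-\rho)$, where
\[
r=\big(1+cg^X_s(y)-2\beta\big)(1-2\beta)\ge1+\tfrac c2g_s^X(y)-4\beta.
\]
On bounded subsets of $[0,\infty)$, the derivative of $r\mapsto\rho r/(1-\rho+\rho r)$ lies between two positive constants. Hence the tilted mean of $\xi_s(y)$ is at least $\rho+cg^X_s(y)-C\beta$, and
\[
\frac{\partial}{\partial\alpha}\log\big\langle\e^{\xi(V^X-\alpha V')}\big\rangle\le-\int_0^t\sum_yV'_s(y)\big(\rho+cg^X_s(y)-C\beta\big)\dd s.
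\]
Integrate over $\alpha$ and apply Lemma~\ref{negdep}(i) to $V'$. The terms with $\rho$ cancel.
\end{proof}

The second consequence is that the number of dual particles obeys bounds of Poisson type.

\begin{lemma}\label{poisson}
Let $X,X'$ be two paths, and let $\pi$ be the probability measure on $\cA$ proportional to $f^Xf^{X'}$. For finite $B\subset\Z^d$ put $I(B):=\sum_{y\in B}g^X(y)g^{X'}(y)$. Then
\[
\pi\big(\e^{|A\cap B|}\big)\le\e^{CI(B)}\qquad\text{and}\qquad\pi\big(2^{-|A\cap B|}\big)\le\e^{-cI(B)}.
\]
\end{lemma}

\begin{proof}
Abbreviate $h:=g^Xg^{X'}$, which is at most $(\gamma G)^2$. Lemma~\ref{negdep}(ii) gives $\pi(A\supset D)\le\prod_{y\in D}Ch(y)$. The first claim follows from $\e^{|A\cap B|}=\sum_{D\subset A\cap B}(\e-1)^{|D|}$.

For the second claim, let $\mathrm E_D$ denote averaging over the sites in $D$ with respect to $\nu$. By Parseval's identity,
\[
\pi(A\cap D=\emptyset)=\frac{\int(\mathrm E_DF^X)(\mathrm E_DF^{X'})\dd\nu}{\int F^XF^{X'}\dd\nu}.
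\]
Suppose that two positive functions $F,F'$ are multiplied by $r$ and $r'$, respectively, when $\eta(y)$ is changed from $0$ to $1$. Then
\[
\frac{\mathrm E_{\{y\}}(FF')}{(\mathrm E_{\{y\}}F)(\mathrm E_{\{y\}}F')}=1+\sigma^2\,\frac{r-1}{1-\rho+\rho r}\cdot\frac{r'-1}{1-\rho+\rho r'}.
\]
For $F^X$ and $F^{X'}$, Lemma~\ref{negdep}(iii) gives $r\ge1+cg^X(y)$ and $r'\ge1+cg^{X'}(y)$, so the right hand side is at least $1+ch(y)$. These bounds on $r$ and $r'$ survive averaging over other sites. Treating the sites of $D$ one at a time, we get $\pi(A\cap D=\emptyset)\le\prod_{y\in D}(1+ch(y))^{-1}$. Now average over a uniformly chosen subset $D$ of $B$. The left hand side becomes $\pi(2^{-|A\cap B|})$, and the right hand side becomes at most $\e^{-cI(B)}$.
\end{proof}

\section{The annealed semigroup}\label{sec-semi}

In this section we estimate how fast a path leaves a box under the annealed weight. The result is Proposition~\ref{escape}.

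We write $\omega=(x,A)$ for the elements of $\Z^d\times\cA$, and $o:=(0,\emptyset)$. On $\ell^2(\Z^d\times\cA)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, consider the self-adjoint operator
\[
H:=\kappa\Delta+\cL+\gamma\eta(x).
\]
It is a bounded perturbation of $\cL$, which preserves $|A|$ and is bounded for each value of $|A|$. So the finitely supported functions form a core. The nonzero off-diagonal entries $H(\omega,\omega')$ are $\kappa$ for a jump of $x$, $1$ for a jump of a dual particle, and $\gamma\sigma$ for the creation or removal of a dual particle at $x$. Put $S_t:=\e^{t(H-\lambda_1)}$.

For a path $X$ on $[0,t]$, let $P^X$ be the solution operator of \eqref{evol} with $V=V^X$. It has nonnegative entries. For a functional $\phi\ge0$ of such paths define
\[
\big(S_t[\phi]\Psi\big)(y,\cdot):=\e^{-\lambda_1t}\sum_x\E_x\big[\phi(X)\one_{\{X_t=y\}}P^X\Psi(x,\cdot)\big].
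\]
By the Feynman-Kac formula, $S_t[1]=S_t$. The entries of $S_t[\phi]$ are nonnegative and increasing in $\phi$. If $\phi$ is a product of functionals of consecutive pieces of the path, then $S_t[\phi]$ is the product of the corresponding operators.

\begin{lemma}\label{norms}
We have $H\le\lambda_1$, so that $\|S_t\|\le1$. For every unit vector $e\in\Z^d$ of a coordinate axis and every $\alpha\in[0,1]$,
\begin{equation}\label{davies}
\big\|S_t\big[\exp\{\alpha e\cdot(X_t-X_0)\}\big]\big\|\le\e^{2\kappa\alpha^2t}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $H$ is irreducible, so $\delta_\omega\le C_\omega\e^H\delta_o$ for every $\omega$. Consequently,
\[
(\delta_\omega,\e^{tH}\delta_\omega)\le C_\omega^2(\delta_o,\e^{(t+2)H}\delta_o)=C_\omega^2\langle u(t+2,0)\rangle\le C_\omega^2\langle U(t+2)\rangle.
\]
Thus the spectral measure of every basis vector is supported in $(-\infty,\lambda_1]$.

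The operators in \eqref{davies} form a semigroup. Its generator is
\[
H-\lambda_1+\kappa(\e^\alpha-1)\tau_e+\kappa(\e^{-\alpha}-1)\tau_{-e},
\]
where $\tau_e$ shifts the variable $x$. The symmetric part of this operator is bounded above by $2\kappa(\cosh\alpha-1)\le2\kappa\alpha^2$.
\end{proof}

Let $\cC$ be the cone of all functions of the form
\begin{equation}\label{cone}
\Psi(x,A)=\int m(\mathrm dX)\,\one_{\{X_t=x\}}f^X(A),
\end{equation}
where $t\ge0$ and $m$ is a finite measure on nearest-neighbour paths of duration $t$. Let $\cC_1:=\{\Psi\in\cC\colon\|\Psi\|\le1\}$. The cone contains $\delta_o$ and is invariant under translations. By concatenation of paths, it is also invariant under $S_t[\phi]$ for bounded $\phi\ge0$.

The next lemma shows that in $d=4$ the point $x$ is accompanied by about one dual particle per dyadic scale. For large $R\in\N$ put
\[
\chi(y):=\Big(1-\frac{\log(1+|y|)}{\log R}\Big)_+,\qquad N(\omega):=\sum_{y\in A}\chi(y-x),\qquad n(\omega):=|A\cap(x+Q_R)|.
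\]
Then $N\le n$. For $\Psi\in\cC_1$, let $\bM$ be the measure on $\Z^d\times\cA$ with weights $(S_R\Psi)(\omega)^2$. Its total mass is at most one.

\begin{lemma}\label{count}
Let $d=4$. There exist $0<c_1<C_1<\infty$, which may depend on $\kappa$, such that
\[
\bM\big(n^2\one_{\{n>C_1\log R\}}\big)+\bM\big(N<c_1\log R\big)\longrightarrow0,\qquad R\to\infty,
\]
uniformly in $\Psi\in\cC_1$.
\end{lemma}

\begin{proof}
Write both factors $S_R\Psi$ in the form \eqref{cone}. This extends $\bM$ to a measure on triples $(X,X',A)$, where $X$ and $X'$ have a common endpoint $x$. Given the two paths, $A$ has the law $\pi$ from Lemma~\ref{poisson}. Let $X(a)$ be the position of $X$ at $a$ time units before its end, relative to $x$. Then $g^X(x+y)=\gamma\int p_a(y-X(a))\dd a$.

\emph{Upper bound.} The part $a\le R^2$ of this integral has squared $\ell^2$-norm at most
\[
\gamma^2\int_0^{R^2}\!\!\int_0^{R^2}p_{a+b}(0)\dd a\dd b\le C\log R.
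\]
The remaining part is at most $CR^{-2}$ pointwise. The same holds for $X'$, so $I(x+Q_R)\le C\log R$ for all pairs of paths. Lemma~\ref{poisson} gives $\bM(\e^n)\le R^C$, which proves the first half of the claim if $C_1>C$.

\emph{Lower bound.} Let $J$ be the largest integer with $2^{J+1}\le\sqrt R-1$. For $b\in[1,4]$ put
\[
\zeta_0:=|X(b)|,\qquad\zeta_i:=2^{-i}\big|X(b4^i)-X(b4^{i-1})\big|,\quad1\le i\le J.
\]
The variable $\zeta_i$ involves an increment over a time interval of length at most $4^{i+1}$. These intervals are disjoint and lie in the last $R$ time units. For a functional $\phi\ge0$ of this part of $X$ we have $\bM(\phi)=(S_R[\phi]\Psi,S_R\Psi)\le\|S_R[\phi]\|$. Using $\e^{|z|}\le\sum_e\e^{e\cdot z}$, where $e$ runs over the eight neighbours of the origin, and \eqref{davies}, we find
\[
\bM\Big(\exp\sum_{i=0}^J\zeta_i\Big)\le(8\e^{8\kappa})^{J+1}.
\]
Let $D_j:=2^{-j}\int_1^4|X(b4^j)|\dd b$, and define $D_j'$ in the same way from $X'$. Since $\sum_{j\le J}2^{-j}|X(b4^j)|\le2\sum_{i\le J}\zeta_i$, Jensen's inequality in $b$ yields
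\[
\bM\Big(\exp\Big\{\frac16\sum_{j=0}^JD_j\Big\}\Big)\le(8\e^{8\kappa})^{J+1}.
\]
Hence there is $M=M(\kappa)$ such that $\sum_j(D_j+D_j')\le2M(J+1)$ outside a set of measure at most $2\e^{-J}$. In that case $D_j+D_j'\le4M$ for at least half of the indices $j$.

Fix such a $j$. Then $|X(b4^j)|\le4M2^j$ for a set of $b\in[1,4]$ of length at least $2$. By the local limit theorem, $p_a(y)\ge c(M)16^{-j}$ for $4^j\le a\le4^{j+1}$ and $|y|\le(4M+2)2^j$. Thus $g^X\ge c(M)4^{-j}$ on $x+Q_{2^{j+1}}$, and the same holds for $g^{X'}$. So the annulus $\{y\colon2^j<|y-x|\le2^{j+1}\}$ contributes at least $c(M)$ to $I(B)$, where $B:=x+Q_{2^{J+1}}$. Altogether, $I(B)\ge c(M)\log R$.

On $B$ we have $\chi(\cdot-x)\ge\frac12$. By Lemma~\ref{poisson},
\[
\pi(N<c_1\log R)\le2^{2c_1\log R}\,\e^{-cI(B)},
\]
and this tends to zero if $c_1$ is small.
\end{proof}

We now use the dual particles to replace $x$ by a coordinate that moves more slowly. A \emph{corrector} is a map $\theta\colon\cA\to\R^d$ that depends only on the intersection of $A$ with some finite box. It defines
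\[
Y_\theta(\omega):=x+\theta(A-x),\qquad W_\theta(\omega):=\sum_{\omega'\ne\omega}H(\omega,\omega')\big|Y_\theta(\omega')-Y_\theta(\omega)\big|^2.
\]
Both $\theta$ and $W_\theta$ are bounded. Let
\[
D(\theta):=\lim_{t\to\infty}\ \sup_{\Psi\in\cC_1}\ \sum_\omega(S_t\Psi)(\omega)^2W_\theta(\omega).
\]
The supremum is nonincreasing in $t$, because $S_t\cC_1\subset\cC_1$.

\begin{proposition}\label{heavy}
If $d=4$, then $\inf_\theta D(\theta)=0$.
\end{proposition}

\begin{proof}
Fix a corrector $\theta$. Constants $C_\theta$ may depend on $\theta$ and $\kappa$, but not on $R$. Put $\varepsilon:=1/(C_1\log R)$ and define a new corrector by
\[
\widetilde\theta(A):=\theta(A)+\varepsilon\sum_{y\in A}\chi(y)\big(y-\theta(A)\big).
\]
Writing $Y=Y_\theta$ and $\widetilde Y=Y_{\widetilde\theta}$, we have $\widetilde Y=Y+\varepsilon\sum_{y\in A}\chi(y-x)(y-Y)$. For a transition from $\omega=(x,A)$ to $\omega'=(x',A')$ this gives
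\begin{equation}\label{incr}
\widetilde Y(\omega')-\widetilde Y(\omega)=\big(1-\varepsilon N(\omega)\big)\big(Y(\omega')-Y(\omega)\big)+\varepsilon E(\omega,\omega'),
\end{equation}
where
\[
E(\omega,\omega'):=\sum_y\big[\chi(y-x')\one_{A'}(y)-\chi(y-x)\one_A(y)\big]\big(y-Y(\omega')\big).
\]
Note that $|y-Y(\omega')|\le|y-x|+C_\theta$, and that $|\chi(y)-\chi(y')|\le C/((1+|y|)\log R)$ for $y\sim y'$. We go through the three types of transitions.
\begin{itemize}
\item If $x$ jumps, then $|E|\le C_\theta n/\log R$.
\item If a dual particle jumps, then $|E|\le C_\theta$, and $E\ne0$ for at most $8n$ such jumps.
\item If a dual particle is created or removed at $x$, then $|E|=|x-Y(\omega')|\le C_\theta$.
\end{itemize}
Therefore $\sum_{\omega'\ne\omega}H(\omega,\omega')|E(\omega,\omega')|^2\le C_\theta(1+n+n^2/\log^2R)$. By Lemma~\ref{count}, the integral of this expression with respect to $\bM$ is at most $C_\theta\log R$. Minkowski's inequality and \eqref{incr} yield
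\[
\bM(W_{\widetilde\theta})^{1/2}\le\bM\big((1-\varepsilon N)^2W_\theta\big)^{1/2}+C_\theta(\log R)^{-1/2}.
\]
If $N\ge c_1\log R$ and $n\le C_1\log R$, then $0\le1-\varepsilon N\le1-c_1/C_1$. The complementary event contributes $o(1)$, by Lemma~\ref{count} and the boundedness of $W_\theta$. Taking the supremum over $\Psi\in\cC_1$ and letting $R\to\infty$, we obtain
\[
\inf_{\theta'}D(\theta')\le(1-c_1/C_1)^2D(\theta).
\]
The factor does not depend on $\theta$, and $D(0)\le8\kappa$. So the infimum is zero.
\end{proof}

For $L\in\N$ and $T>0$ let
\[
\esc(L,T):=\sup\big\{\|\one_{\{x\notin Q_{3L}\}}S_t\Psi\|\colon t\le T,\ \Psi\in\cC_1,\ \Psi(x,\cdot)=0\text{ for }x\notin Q_L\big\}.
\]

\begin{proposition}\label{escape}
In every dimension, $\esc(L,T)^2\le2d\kappa T/L^2$. If $d=4$, then for every $M>0$,
\[
\lim_{L\to\infty}\esc(L,ML^2)=0.
\]
\end{proposition}

\begin{proof}
Let $\theta$ be a corrector, and suppose that $L\ge\sup|\theta|$. Put
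\[
\varphi:=\min\big\{1,(|Y_\theta|-L)_+/L\big\}.
\]
Then $\varphi=1$ if $x\notin Q_{3L}$, and $\varphi\le\sup|\theta|/L$ if $x\in Q_L$. The commutator of $H$ and $\varphi$ is bounded, so multiplication by $\varphi$ preserves the domain of $H$. For $\Psi_t:=S_t\Psi$ and $t>0$, the symmetry of $H$ gives the localisation formula
\[
\frac{\mathrm d}{\mathrm dt}\|\varphi\Psi_t\|^2=2\big(\varphi\Psi_t,(H-\lambda_1)\varphi\Psi_t\big)+\sum_{\omega\ne\omega'}H(\omega,\omega')\big(\varphi(\omega)-\varphi(\omega')\big)^2\Psi_t(\omega)\Psi_t(\omega').
\]
The first term is nonpositive by Lemma~\ref{norms}. The second is at most $L^{-2}\sum_\omega\Psi_t(\omega)^2W_\theta(\omega)$. Hence
\[
\esc(L,T)^2\le\frac{\sup|\theta|^2}{L^2}+\frac1{L^2}\int_0^T\sup_{\Psi\in\cC_1}\sum_\omega(S_t\Psi)(\omega)^2W_\theta(\omega)\dd t.
\]
The choice $\theta=0$ proves the first claim, since $W_0=2d\kappa$. For general $\theta$ we get $\limsup_{L\to\infty}\esc(L,ML^2)^2\le MD(\theta)$, and the second claim follows from Proposition~\ref{heavy}.
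\end{proof}

\section{Fractional moments}\label{sec-frac}

In this section we prove Theorem~\ref{gap} and Corollary~\ref{peaks}. We split the paths according to the corridor that they follow, and we penalise the particles in that corridor. For $L\in\N$ and $T>0$ put
\[
\varepsilon:=(L^{d+2}T)^{-1/2},\qquad\mathfrak g:=\varepsilon T\min\{T,L^2\},\qquad w:=1+\sqrt{\kappa T}/L.
\]
The number $\varepsilon$ will be the strength of the penalty, and $\mathfrak g$ the resulting gain in one time block.

\begin{proposition}\label{coarse}
There are constants $c_2,C_2$, depending only on $d,\rho,\gamma$, such that if $\varepsilon L^2\le c_2$, then for all $k\in\N$,
\[
\big\langle U(kT)^{1/2}\big\rangle\le L^{d/4}\e^{\lambda_1kT/2}q^k,\qquad\text{where}\quad q:=C_2w^d\big(\e^{-c_2\mathfrak g}+\esc(L,T)\big)^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $B(z):=Lz+\{0,\dots,L-1\}^d$. For $\mathbf z=(z_0,\dots,z_k)$ with $z_0=0$, let $U_{\mathbf z}$ be the contribution to $U(kT)$ of the paths with $X_{iT}\in B(z_i)$ for all $i$. Then $U(kT)^{1/2}\le\sum_{\mathbf z}U_{\mathbf z}^{1/2}$.

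\emph{Change of measure.} Fix $\mathbf z$ and define the field
\[
V'_s:=\varepsilon\one_{Lz_i+Q_{4L}},\qquad iT\le s<(i+1)T,\quad0\le i<k.
\]
For this field and for its time reversal,
\[
g_s^{V'}\le\varepsilon\int_0^\infty\min\{1,CL^da^{-d/2}\}\dd a\le C\varepsilon L^2=:\beta.
\]
If $c_2$ is small, then $\beta\le\frac14$. Moreover, $\beta\int_0^{kT}\sum_yV'_s(y)\dd s\le C\varepsilon^2L^{d+2}Tk=Ck$. By the Cauchy-Schwarz inequality, $\langle U_{\mathbf z}^{1/2}\rangle^2\le\langle U_{\mathbf z}\e^{-\xi(V')}\rangle\langle\e^{\xi(V')}\rangle$. So Lemma~\ref{change} gives
\begin{equation}\label{cs}
\big\langle U_{\mathbf z}^{1/2}\big\rangle^2\le\e^{Ck}\,\E_0\Big[f^X(\emptyset)\exp\Big\{-c\int_0^{kT}\sum_yV'_s(y)g^X_s(y)\dd s\Big\}\prod_{i=1}^k\one_{\{X_{iT}\in B(z_i)\}}\Big].
\end{equation}

We call the piece of $X$ on $[iT,(i+1)T]$ \emph{confined} if it spends at least half of its time in $Lz_i+Q_{3L}$. In that case it spends time at least $T/4$ there before time $(i+\frac34)T$. Since $p_a(Q_L)\ge c$ for $a\le L^2$, a confined piece satisfies
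\[
\int_{iT}^{(i+1)T}\sum_yV'_s(y)g^X_s(y)\dd s\ge\varepsilon\gamma\cdot\frac T4\cdot c\min\Big\{\frac T4,L^2\Big\}\ge c\,\mathfrak g.
\]
Define the following functional of a path on $[0,T]$, regarded as the $i$-th piece:
\[
\phi_i:=\one_{\{X_0\in B(z_i),\,X_T\in B(z_{i+1})\}}\big(\e^{-c\mathfrak g}+\one_{\{\text{not confined}\}}\big).
\]
Let $\Psi:=S_T[\phi_{k-1}]\cdots S_T[\phi_0]\delta_o$. The expectation in \eqref{cs} is at most
\begin{equation}\label{vac}
\e^{\lambda_1kT}\sum_{x\in B(z_k)}\Psi(x,\emptyset)\le\e^{\lambda_1kT}L^{d/2}\|\Psi\|.
\end{equation}

\emph{Operator bounds.} We estimate $\|S_T[\phi_i]\Phi\|$ for $\Phi\in\cC_1$ in two ways. First choose a coordinate direction $e$ with $e\cdot(z_{i+1}-z_i)=|z_{i+1}-z_i|$, and let $\alpha:=1/(Lw)$. Then
\[
\phi_i\le2\exp\big\{\alpha e\cdot(X_T-X_0)-(|z_{i+1}-z_i|-1)/w\big\}.
\]
Since $\kappa\alpha^2T\le1$, \eqref{davies} gives $\|S_T[\phi_i]\Phi\|\le C\e^{-|z_{i+1}-z_i|/w}$. Secondly,
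\[
\one_{\{\text{not confined}\}}\le\frac2T\int_0^T\one_{\{X_s\notin Lz_i+Q_{3L}\}}\dd s.
\]
The function $\one_{\{x\in B(z_i)\}}\Phi$ belongs to $\cC_1$, and $\|S_{T-s}\|\le1$. Therefore
\[
\|S_T[\phi_i]\Phi\|\le b:=\e^{-c\mathfrak g}+2\esc(L,T).
\]
The geometric mean of the two bounds is $Cb^{1/2}\e^{-|z_{i+1}-z_i|/(2w)}$. We may apply it $k$ times, because each $S_T[\phi_i]$ preserves $\cC$. Together with \eqref{cs} and \eqref{vac} this yields
\[
\big\langle U_{\mathbf z}^{1/2}\big\rangle\le L^{d/4}\e^{\lambda_1kT/2}\prod_{i=0}^{k-1}Cb^{1/4}\e^{-|z_{i+1}-z_i|/(4w)}.
\]
Summing over $\mathbf z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
The first inequality follows from $u(t,0)\le U(t)$ and Jensen's inequality. For the second, note that $U(t)\le\e^{\gamma T}U(kT)$ if $kT\le t<(k+1)T$. So it suffices to find $L$ and $T$ with $\varepsilon L^2\le c_2$ and $q<1$. We use Proposition~\ref{escape} in each case.

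\emph{Case $d=3$.} Let $T=L^{7/4}$ and $L\to\infty$. Then $\varepsilon L^2\to0$, $\mathfrak g=L^{1/8}\to\infty$, $w\to1$ and $\esc(L,T)\to0$. Hence $q\to0$.

\emph{Case $d=4$.} Let $T=ML^2$ with $M\ge1$. Then $\mathfrak g=\sqrt M$ and $w=1+\sqrt{\kappa M}$. As $L\to\infty$ we have $\varepsilon L^2\to0$ and $\esc(L,T)\to0$, so
\[
q\longrightarrow C_2\big(1+\sqrt{\kappa M}\big)^4\e^{-c_2\sqrt M/4}.
\]
This is smaller than one if $M$ is large.

\emph{Case $d\ge5$.} Let $L=1$, $T\ge1$ and $\kappa\le T^{-2}$. Then $\varepsilon=T^{-1/2}$, $\mathfrak g=\sqrt T$, $w\le2$ and $\esc(1,T)^2\le2d/T$. So both conditions hold if $T$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{peaks}]
Choose $\delta>0$ with $\langle U(t)^{1/2}\rangle\le\e^{(\lambda_1-3\delta)t/2}$ for large $t$. By the spatial ergodic theorem, the first limit equals $\bP(U(t)>\e^{(\lambda_1-\delta)t})$, which is at most $\e^{-\delta t}$ by Markov's inequality. The second limit is at most $\e^{(\lambda_1-\delta)t}/\langle U(t)\rangle$.
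\end{proof}

\section{The catalyst seen from the solution}\label{sec-seen}

In this section we show that most of the mass lies at sites where the catalyst has no large-scale deficit, and that such sites are as good a starting point as equilibrium. We extend $\xi$ to a stationary process indexed by $\R$ and put $\cF_t:=\sigma(\xi_r\colon r\le t)$.

Let $0<\delta<\rho/2$, let $T$ be large and put $s:=T^{1/20}$. We call a configuration $\eta$ \emph{good at} $x$ if
\[
(p_s*\eta)(y)\ge\rho-\delta\qquad\text{for all }y\in x+Q_{2T^2}.
\]
Let $b_t:=\mu_t\{x\colon\xi_t\text{ is not good at }x\}$.

\begin{lemma}\label{good}
For fixed $\delta$, all sufficiently large $T$ and every $r\in[0,T)$, almost surely,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}b_{r+kT}\le\delta.
\]
\end{lemma}

\begin{proof}
Put $s_j:=2^js$ and $l_j:=s_j-s$ for $j\ge0$. Let
\[
M_j(t,y):=(p_{s_j}*\xi_{t-l_j})(y)=\big\langle(p_s*\xi_t)(y)\,\big|\,\cF_{t-l_j}\big\rangle.
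\]
The variance of $M_j(t,y)$ is at most $Cs_j^{-d/2}$. Hence $M_j(t,y)\to\rho$ almost surely, and
\[
(p_s*\xi_t)(y)-\rho=\sum_{j\ge0}\big(M_j(t,y)-M_{j+1}(t,y)\big).
\]
Given $\cF_{t-l_{j+1}}$, the $j$-th term is a centred sum of negatively associated Bernoulli variables. Its coefficients are nonnegative, and their squares add up to $p_{2s_j}(0)$. Hoeffding's inequality remains valid for such sums. Since $d\ge3$, it gives
\[
\bP\big(M_j(t,y)-M_{j+1}(t,y)<-s_j^{-1/8}\,\big|\,\cF_{t-l_{j+1}}\big)\le\exp\{-cs_j^{5/4}\}.
\]
Let $Z_j(t)$ be the $\mu_t$-measure of the set of those $x$ for which this event occurs at some $y\in x+Q_{2T^2}$. If $T$ is large, then $\sum_js_j^{-1/8}\le\delta$, and so $b_t\le\sum_jZ_j(t)$.

Since $0\le\xi\le1$, the Feynman-Kac formula shows that $\mu_t\le\e^{\gamma l}\mu_{t-l}*p_{\kappa l}$ for $l\le t$. For $l>t$ we have $\mu_t\le\e^{\gamma l}p_{\kappa t}$. In both cases $\mu_t$ is bounded by $\e^{\gamma l}$ times an $\cF_{t-l}$-measurable probability measure. Consequently,
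\[
\big\langle Z_j(t)\,\big|\,\cF_{t-l_{j+1}}\big\rangle\le q_j:=CT^{2d}\exp\{2\gamma s_j-cs_j^{5/4}\}.
\]
For large $T$ we have $\sum_jq_j\le\delta$.

It remains to prove a law of large numbers. As $Z_j(t)\in[0,1]$, the variables $Z_j(t)-\langle Z_j(t)\,|\,\cF_{t-l_{j+1}}\rangle$ have variance at most $q_j$. Two of them are orthogonal if their times differ by at least $l_{j+1}$. Thus
\[
\sum_{k=0}^{n-1}b_{r+kT}\le\delta n+R_n,\qquad\langle R_n^2\rangle^{1/2}\le C\sqrt n\sum_j\sqrt{(1+l_{j+1})q_j},
\]
and the last series converges. By the Borel-Cantelli lemma, $R_n/n\to0$ almost surely along the squares. This suffices, because the left hand side is nondecreasing in $n$.
\end{proof}

The next lemma is a form of sprinkling, compare \cite{BT18}. It applies to slightly more than $T$ sites at once, because in $d\ge3$ that many labels rarely come close to each other.

\begin{lemma}\label{sprinkle}
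Fix $\delta$ and let $T$ be sufficiently large. Let $\eta$ be good at $0$, let $t\in[\delta T,T]$, and let $A\subset Q_{T^2}$ with $|A|\le T^{11/10}$. Then under $\bP_\eta$ there is a random set $A'\subset A$ such that
\begin{enumerate}
\item $\bP_\eta(y\notin A')\le\delta$ for every $y\in A$,
\item given $A'$, the family $(\xi_t(y))_{y\in A'}$ stochastically dominates independent Bernoulli variables with parameter $\rho-2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in A$, let $z(y)$ be the position at time $s$ of the label that is at $y$ at time $t$. Let $A'$ consist of those $y$ for which $z(y)\in Q_{2T^2}$ and $|z(y)-z(y')|>3s$ for all other $y'\in A$.

Two labels traced backwards in time form an exclusion process. By negative correlation, $\bP_\eta(|z(y)-z(y')|\le3s)\le Cs^d(t-s)^{-d/2}$. Hence
\[
\bP_\eta(y\notin A')\le o(1)+C\delta^{-d/2}T^{\frac{11}{10}+\frac d{20}-\frac d2},
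\]
which tends to zero for $d\ge3$. This proves (i).

Now condition on the clocks during $[s,t]$. For $y\in A'$ consider the event that the label, traced back from time $s$ to time $0$, stays in $z(y)+Q_s$ and ends at a site occupied in $\eta$. On this event $\xi_t(y)=1$. Its probability is at least $(p_s*\eta)(z(y))-o(1)\ge\rho-2\delta$. For different $y\in A'$ these events depend on disjoint sets of clocks, so they are independent. This proves (ii).
\end{proof}

\begin{proposition}\label{growth}
For every $\varepsilon>0$ there exists $\delta_0>0$ such that the following holds for $\delta\le\delta_0$ and all sufficiently large $T$. If $\eta$ is good at $0$, then
\[
\langle\log U(T)\rangle_\eta\ge(\lambda_0-\varepsilon)T\qquad\text{and}\qquad\langle U(T)\rangle_\eta\ge\e^{(\lambda_1-\varepsilon)T}.
\]
\end{proposition}

\begin{proof}
\emph{Quenched bound.} Fix $T_1$ with $\langle\log u(T_1,0)\rangle\ge(\lambda_0-\varepsilon/2)T_1$, and let $\Phi(\zeta):=\langle\log u(T_1,0)\rangle_\zeta$. This function is increasing and continuous on $\{0,1\}^{\Z^d}$. Choose a box $A$ such that changing $\zeta$ outside $A$ changes $\Phi$ by at most $\varepsilon T_1/8$.

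Let $t\in[\delta T,T]$. By Lemma~\ref{sprinkle}, we can couple $\xi_t$ with a sample $\zeta$ of $\nu$ so that $\xi_t\ge\zeta$ on $A$ with probability at least $1-3\delta|A|$. For small $\delta$ it follows that $\langle\Phi(\xi_t)\rangle_\eta\ge(\lambda_0-3\varepsilon/4)T_1$. Restrict the Feynman-Kac formula to the paths that are at the origin at all times $\delta T+jT_1\le T$, $j\ge0$. This gives
\[
\langle\log U(T)\rangle_\eta\ge\log p_{\kappa\delta T}(0)+\Big\lfloor\frac{(1-\delta)T}{T_1}\Big\rfloor\Big(\lambda_0-\frac{3\varepsilon}4\Big)T_1,
\]
and the claim follows for small $\delta$ and large $T$.

\emph{Annealed bound.} Let $t:=\delta T$, and condition on $X$ and on the clocks during $[t,T]$. Let $\ell(y)$ be the time in $[t,T]$ that $X$ spends with the label that is at $y$ at time $t$. Then
\[
\int_0^T\xi_r(X_r)\dd r\ge\sum_y\ell(y)\xi_t(y),\qquad\sum_y\ell(y)\le T.
\]
Put $A:=\{y\colon\ell(y)>0\}$. The label at the position of $X$ changes at rate $2d(\kappa+1)$, and each label jumps at rate $2d$. By Poisson tail bounds and a union bound over the labels outside $Q_{T^2}$, the set $A$ satisfies the assumptions of Lemma~\ref{sprinkle} except on an event of probability at most $\exp\{-T^{11/10}\}$.

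Outside this event, Lemma~\ref{sprinkle} and Jensen's inequality show that the conditional expectation of $\exp\{\gamma\sum_y\ell(y)\xi_t(y)\}$ is at least
\[
\exp\Big\{(1-\delta)\sum_y\log\big(1+(\rho-2\delta)(\e^{\gamma\ell(y)}-1)\big)\Big\}.
\]
Let $\Sigma:=\sum_y\log(1+\rho(\e^{\gamma\ell(y)}-1))$, so that $0\le\Sigma\le\gamma T$. By concavity of the logarithm, the exponent above is at least $(1-\delta)(1-2\delta/\rho)\Sigma\ge\Sigma-C\delta T$. The expectation of $\e^\Sigma$ over $X$ and the clocks equals $\langle U(T-t)\rangle$. Hence
\[
\langle U(T)\rangle_\eta\ge\e^{-C\delta T}\Big(\big\langle U((1-\delta)T)\big\rangle-\exp\{\gamma T-T^{11/10}\}\Big),
\]
and the claim again follows for small $\delta$ and large $T$.
\end{proof}

\section{Mass concentration}\label{sec-conc}

In this section we prove Theorem~\ref{conc}. We first check that the total mass grows at the same rate as $u(t,0)$. The argument is a standard one, compare \cite{DGRS12}.

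\begin{lemma}\label{total}
Almost surely, $\lim_{t\to\infty}\frac1t\log U(t)=\lambda_0$.
\end{lemma}

\begin{proof}
Only the upper bound needs proof. Note that $\lambda_0\ge0$. Let $a\in\mathbb Q^d$, and let $k\in\N$ be such that $ka\in\Z^d$. The process $\xi$ is mixing under the space-time shift by $(k,ka)$. By the superadditive ergodic theorem, $\frac1t\log u(t,ta)$ converges almost surely and in mean to a constant as $t\to\infty$ along $k\N$. Superadditivity and reflection symmetry give $2\langle\log u(t,x)\rangle\le\langle\log u(2t,0)\rangle$, so this constant is at most $\lambda_0$.

Choose $M$ so large that $\sum_{|x|>Mt}u(t,x)\le\e^{\gamma t}\sum_{|x|>Mt}p_{\kappa t}(x)\le1$ for large $t$. Fix $\delta>0$ and a finite $\delta$-net of rational points $a$ in $[-M,M]^d$. Let $|x-ta|\le\delta t$, and let $t'$ be the first multiple of $k$ after $(1+\delta)t$. Since $\xi\ge0$, we have for large $t$
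\[
u(t',t'a)\ge u(t,x)\,p_{\kappa(t'-t)}(t'a-x)\ge u(t,x)\,\e^{-C'\delta t},
\]
where $C'$ depends only on $d$, $\kappa$ and $M$. Thus $\limsup_{t\to\infty}\frac1t\log U(t)\le(1+\delta)\lambda_0+C'\delta$, and we let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
Let $\varepsilon\in(0,1)$ and $\varepsilon':=\varepsilon(\lambda_1-\lambda_0)/4$. Choose $\delta\le\varepsilon^2(\lambda_1-\lambda_0)/(8\gamma)$ so small that Proposition~\ref{growth} applies with $\varepsilon'$ in place of $\varepsilon$. Then fix $T$ so large that Lemma~\ref{good} and Proposition~\ref{growth} hold and $\log(4/\varepsilon)\le\varepsilon'T/2$. Put
\[
U_t^x:=\E_x\exp\Big\{\gamma\int_0^T\xi_{t+r}(X_r)\dd r\Big\},\qquad
I_t:=\log\frac{U(t+T)}{U(t)}=\log\sum_x\mu_t(x)U^x_t.
\]
Then $1\le U_t^x\le\e^{\gamma T}$ and $0\le I_t\le\gamma T$. Let $J_t:=\one_{\{m_K(t)<1-\varepsilon\}}$. We claim that if $K$ is large enough, then for all $t\ge0$,
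\begin{equation}\label{drift}
\frac1T\langle I_t\,|\,\cF_t\rangle\ge\lambda_0-2\varepsilon'+(\lambda_1-\lambda_0)J_t-\frac{4\gamma}{\varepsilon}\,b_t.
\end{equation}
We distinguish three cases.

\emph{Case 1: $b_t>\varepsilon/2$.} Since $\lambda_1\le\gamma$, the right hand side of \eqref{drift} is negative.

\emph{Case 2: $J_t=0$.} By Jensen's inequality, $I_t\ge\sum_x\mu_t(x)\log U_t^x$. The first bound in Proposition~\ref{growth} gives
\[
\frac1T\langle I_t\,|\,\cF_t\rangle\ge(1-b_t)(\lambda_0-\varepsilon')\ge\lambda_0-\varepsilon'-\gamma b_t.
\]

\emph{Case 3: $J_t=1$ and $b_t\le\varepsilon/2$.} Let $\Gamma$ be the set of sites at which $\xi_t$ is good and which are not among the $K$ highest peaks of $\mu_t$. Then $\mu_t(\Gamma)\ge\varepsilon/2$, and $\mu_t(x)\le1/K$ for $x\in\Gamma$. Put $Z:=\sum_{x\in\Gamma}\mu_t(x)U_t^x$. The second bound in Proposition~\ref{growth} gives
\[
\langle Z\,|\,\cF_t\rangle\ge\frac\varepsilon2\,\e^{(\lambda_1-\varepsilon')T}.
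\]
As $T$ is fixed, $U_t^x$ can be approximated in $L^2$ by a function of $\xi_t$ and of the clocks in a large box around $x$, uniformly in $x$ and $\xi_t$. So there is a deterministic function $h$ with $h(R)\to0$ as $R\to\infty$ such that $\operatorname{cov}(U_t^x,U_t^y\,|\,\cF_t)\le h(R)$ whenever $|x-y|>R$. Hence
\[
\operatorname{var}(Z\,|\,\cF_t)\le\frac{\e^{2\gamma T}|Q_R|}{K}+h(R).
\]
Choose first $R$ and then $K$ large. By Chebyshev's inequality, $Z\ge\frac\varepsilon4\e^{(\lambda_1-\varepsilon')T}$ with conditional probability at least $1-\varepsilon'/(2\gamma)$. On this event $I_t\ge(\lambda_1-\frac32\varepsilon')T$, and otherwise $I_t\ge0$. Therefore $\langle I_t\,|\,\cF_t\rangle\ge(\lambda_1-2\varepsilon')T$. This completes the proof of \eqref{drift}.

Now fix $r\in[0,T)$. The variables $I_{r+kT}-\langle I_{r+kT}\,|\,\cF_{r+kT}\rangle$, $k\ge0$, are bounded martingale differences. Together with Lemma~\ref{total} this gives, almost surely,
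\[
\lim_{n\to\infty}\frac1{nT}\sum_{k=0}^{n-1}\langle I_{r+kT}\,|\,\cF_{r+kT}\rangle=\lim_{n\to\infty}\frac1{nT}\log\frac{U(r+nT)}{U(r)}=\lambda_0.
\]
Averaging \eqref{drift} and using Lemma~\ref{good}, we conclude that almost surely
\[
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}J_{r+kT}\le\frac{2\varepsilon'+4\gamma\delta/\varepsilon}{\lambda_1-\lambda_0}\le\varepsilon.
\]
By Fubini's theorem, almost surely this holds for almost every $r\in[0,T)$. Integrating over $r$ and applying Fatou's lemma yields \eqref{atomic}.
\end{proof}

\end{document}
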